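# Payne's nodal property beyond the second eigenfunction on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun recently proved that the nodal set of a second Dirichlet eigenfunction of a bounded convex domain in $\mathbb R^n$ reaches the boundary. We prove this for the $k$-th eigenfunction whenever $2\le k\le\exp(c\,n^{1/3}\log n)$. We also prove it whenever the eigenvalue lies in $(\lambda_1,(1+c\,n^{-2/3})\lambda_1]$. The ball shows that both ranges are optimal up to the value of the absolute constant $c$. For the second eigenfunction we obtain a quantitative form of Sun's theorem, with a constant independent of the domain and of the dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with Dirichlet eigenvalues $\lambda_1<\lambda_2\le\lambda_3\le\cdots$. Eigenfunctions are real and nonzero. An eigenfunction $u$ has *Payne's property* if the closure of $Z(u)=\{x\in\Omega:u(x)=0\}$ meets $\partial\Omega$.

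### Known results

Payne [P] conjectured this property for second eigenfunctions of planar domains. Melas [M] and Alessandrini [A] proved it for convex planar domains, and Jerison [J] for long thin convex domains in $\mathbb R^n$. The best results to date are the following.

* Sun [S]: second eigenfunctions of bounded convex domains in $\mathbb R^n$ have Payne's property.
* Chen, Long and Zhang [CLZ]: the same holds for bounded simply connected planar domains.

The property can fail for second eigenfunctions of multiply connected planar domains [HHN, FL], and of domains homeomorphic to a ball when $n\ge3$ [K].

For higher eigenfunctions there are positive results in special geometries, such as thin tubes [FK]. Deng [D] constructed a nonconvex planar domain whose third eigenfunction fails to have the property.

Let $K_n$ be the least $k\ge2$ such that some eigenfunction for $\lambda_k$ on some bounded convex domain in $\mathbb R^n$ fails to have Payne's property. Sun's theorem says that $K_n\ge3$. To my knowledge, no better lower bound was known in any dimension. We prove
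$$\log K_n\asymp n^{1/3}\log n .$$

### New results

From now on $\Omega$ is bounded, open and convex. We assume neither smoothness of the boundary nor simplicity of the eigenvalues.

Let $\phi>0$ be the first eigenfunction, with $\int\phi^2dx=1$. Let $\mu$ be the probability measure $\phi^2dx$, and let $\|\cdot\|_p$ be the norm of $L^p(\mu)$. For an eigenfunction $u$ with eigenvalue $\lambda>\lambda_1$, put
$$f=u/\phi,\qquad f_\pm=\max\{\pm f,0\},\qquad \gamma=\lambda/\lambda_1-1 .$$
Since $\int f\,d\mu=0$, both $f_+$ and $f_-$ are nonzero. By Lemma 5 below, $f$ extends to a Lipschitz function on $\overline\Omega$.

We say that $u$ has the *strong Payne property* if $f$ takes both positive and negative values on $\partial\Omega$. On a smooth domain this means that $\partial_\nu u$ changes sign; compare [MS].

The strong property implies Payne's property. Indeed, every point of $\partial\Omega\setminus\overline{Z(u)}$ is the centre of a ball $B$ such that $u$ has a fixed sign on the convex set $B\cap\Omega$. This sign is locally constant on $\partial\Omega\setminus\overline{Z(u)}$, and under the strong property both signs occur. So removing $\overline{Z(u)}$ disconnects the connected set $\partial\Omega$.

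**Theorem 1.** *There are absolute constants $c,C>0$, and constants $c_n>0$ depending only on $n$, such that the following hold for every $n\ge2$.*

*(a) Let $\Omega\subset\mathbb R^n$ be a bounded convex domain with inradius $r$. Every eigenfunction for $\lambda_k$ has the strong Payne property if*
$$2\le k\le\max\Big\{2,\ \exp\big(c\,n^{1/3}\log n\big),\ c_n\frac{|\Omega|}{r^n}\Big\}.$$

*(b) On the ball, Payne's property fails for some $k$ with $2\le k\le\exp(C\,n^{1/3}\log n)$. There are also planar rectangles with $|\Omega|/r^2$ arbitrarily large on which it fails for some $k$ with $2\le k\le\frac94|\Omega|/r^2$.*

The main step is the following estimate.

**Theorem 2.** *Every eigenfunction with $\lambda>\lambda_1$ on a bounded convex domain in $\mathbb R^n$ satisfies*
$$\max_{\partial\Omega}f_\pm\ \ge\ \big(1-49\,n^{1/3}\gamma^{1/2}\big)\,\|f_\pm\|_4 .$$
*In particular, it has the strong Payne property if*
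$$\lambda\le(1+\delta_n)\lambda_1,\qquad \delta_n:=\frac{n^{-2/3}}{2500}.$$

The order $n^{-2/3}$ is optimal, as shown in Section 6. The third theorem strengthens Sun's conclusion on every convex domain in every dimension.

**Theorem 3.** *There is an absolute constant $c_0>0$ such that every second eigenfunction of every bounded convex domain in $\mathbb R^n$, $n\ge2$, satisfies*
$$\max_{\partial\Omega}f_\pm\ \ge\ \max\Big\{\frac\gamma8,\ c_0\Big\}\int_\Omega|u|\,\phi\,dx .$$

By the connectedness argument above, the zero set of $u+t\phi$ therefore reaches the boundary for all $|t|<c_0\int|u|\phi\,dx$.

The constants are not optimized. The range $\exp(c\,n^{1/3}\log n)$ obtained here includes $k=3$ only when $n$ is very large, and we do not determine $K_n$ in low dimensions.

### Method

Sun's proof uses the variational characterization of $\lambda_2$, which does not apply to higher eigenvalues. We replace it by two inequalities. With $\lambda_1=1$, they read
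$$\|w\|_4\le Cn^{1/3}\|\nabla w\|_4\quad(w\text{ compactly supported}),\qquad\qquad\|\nabla f_-\|_4\le C\gamma^{1/2}\|f_-\|_4 .$$
If $f_-$ has compact support, they force $\gamma\ge c\,n^{-2/3}$.

The first inequality has no $L^2(\mu)$ analogue, as the cutoff functions in Lemma 4 show. In the second, it is essential that only $f_-$ appears on the right, since $f_+$ could be much larger. A lower bound for the number of eigenvalues close to $\lambda_1$ then leads from Theorem 2 to Theorem 1.

## 2. The ground-state transform

All statements are invariant under dilation, so **we assume $\lambda_1=1$**, except in the examples at the end. Then $\lambda=1+\gamma$.

The function $\phi$ is real analytic in $\Omega$, continuous on $\overline\Omega$, and zero on $\partial\Omega$. We use two classical results.

* The function $\psi=\log\phi$ is concave (Brascamp and Lieb [BL]).
* On a bounded Lipschitz domain, the Dirichlet heat kernel satisfies $p_t(x,y)\le C_t\phi(x)\phi(y)$ for each $t>0$ (Davies and Simon [DS, §9]). Hence $f=u/\phi$ is bounded.

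Put
$$S=-D^2\psi\ge0,\qquad b=|\nabla\psi|,\qquad \operatorname{div}_\mu Y=\operatorname{div}Y+2\nabla\psi\cdot Y,\qquad L=\operatorname{div}_\mu\nabla .$$
Matrices carry the Hilbert–Schmidt norm. For locally Lipschitz $h$ and $Y$, with $h$ compactly supported, we have $\int h\operatorname{div}_\mu Y\,d\mu=-\int\nabla h\cdot Y\,d\mu$.

The equation for $\phi$ reads $\Delta\psi+b^2=-1$. From it and its derivatives we get
$$\operatorname{tr}S=1+b^2,\qquad L\psi=b^2-1,\qquad L\partial_i\psi=0,\qquad \tfrac12L(b^2)=|S|^2. \tag{2.1}$$
The equation for $u$ gives
$$Lf=-\gamma f,\qquad L\partial_if=-\gamma\,\partial_if+2(S\nabla f)_i, \tag{2.2}$$
and hence Bochner's formula
$$\tfrac12L|\nabla f|^2=|D^2f|^2+2S(\nabla f,\nabla f)-\gamma|\nabla f|^2. \tag{2.3}$$

**Lemma 4.** *There are $\chi_j\in C_c^\infty(\Omega)$ with $0\le\chi_j\uparrow1$ and $\|\nabla\chi_j\|_2\to0$. Moreover, let $Y$ be a locally Lipschitz vector field with $|Y|\in L^2(\mu)$ and $(\operatorname{div}_\mu Y)_-\in L^1(\mu)$. Then $\int\operatorname{div}_\mu Y\,d\mu=0$.*

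*Proof.* Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_j=\chi(j\phi)$. Then
$$\|\nabla\chi_j\|_2^2\le C\int_{\{\phi\le2/j\}}|\nabla\phi|^2dx\to0 .$$
Therefore $\int\chi_j\operatorname{div}_\mu Y\,d\mu=-\int\nabla\chi_j\cdot Y\,d\mu\to0$. Apply monotone convergence to the positive and negative parts of $\operatorname{div}_\mu Y$. ∎

**Lemma 5.** *The function $f$ is Lipschitz on $\Omega$, and $|D^2f|\in L^2(\mu)$.*

*Proof.* We use a two-point maximum principle, in the spirit of [IL, AC]. Let
$$d=\operatorname{diam}\Omega,\qquad A=1+\gamma\sup|f|,\qquad \omega(\rho)=A(2d\rho-\rho^2).$$
For $0<\eta\le1$, put $f_1=f+\eta(\psi-\max\psi)$ and $f_2=f-\eta(\psi-\max\psi)$. Since $f$ is bounded and $\psi\to-\infty$ at $\partial\Omega$, the function
$$f_1(x)-f_2(y)-\omega(|x-y|)$$
attains its maximum at some $(x,y)\in\Omega\times\Omega$.

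Suppose this maximum is positive. Then $x\ne y$. With $e=(x-y)/|x-y|$ we have $\nabla f_1(x)=\nabla f_2(y)=\omega'e$, where $\omega'\ge0$. Sum the second variations in the direction $(e,-e)$ and in the directions $(\xi,\xi)$, with $\xi$ in an orthonormal basis of $e^\perp$. This gives $\Delta f_1(x)-\Delta f_2(y)\le4\omega''=-8A$. By concavity of $\psi$,
$$Lf_1(x)-Lf_2(y)\le-8A+2\omega'\,(\nabla\psi(x)-\nabla\psi(y))\cdot e\le-8A .$$
But $Lf=-\gamma f$ and $L\psi\ge-1$, so the left side is at least $-2A$. This is a contradiction, so the maximum is at most $0$. Letting $\eta\to0$ gives $|f(x)-f(y)|\le2Ad\,|x-y|$.

Now multiply (2.3) by $\chi_j^2$ and integrate. Since $S\ge0$,
$$\|\chi_jD^2f\|_2^2\le\gamma\|\nabla f\|_2^2+2\|\nabla f\|_\infty\,\|\nabla\chi_j\|_2\,\|\chi_jD^2f\|_2 .$$
Thus $\|\chi_jD^2f\|_2$ is bounded in $j$, which proves the second claim. ∎

## 3. An $L^4$ Poincaré inequality

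This section uses only the identities (2.1), and not convexity.

**Proposition 6.** *Every Lipschitz function $w$ with compact support in $\Omega$ satisfies*
$$\|w\|_4\le(1400\,n)^{1/3}\,\|\nabla w\|_4 .$$

*Proof.* Normalize $\|w\|_4=1$ and let $\varepsilon=\|\nabla w\|_4>0$. We must show that $\varepsilon^{-3}\le1400n$. Since $14^3<2800\le1400n$, we may assume $\varepsilon\le1/14$.

Write $\langle F\rangle=\int Fw^4d\mu$, an average with respect to a probability measure. For every locally Lipschitz vector field $Y$, Hölder's inequality gives
$$\langle\operatorname{div}_\mu Y\rangle=-4\int w^3\,Y\cdot\nabla w\,d\mu\le4\varepsilon\,\langle|Y|^{4/3}\rangle^{3/4}. \tag{3.1}$$
Let $\theta=\sqrt{1+64\varepsilon^2}-8\varepsilon\in(0,1)$, so that $1/\theta-\theta=16\varepsilon$. Put
$$z=(b-\theta)_+,\qquad m=\langle b^2\rangle^{1/2},\qquad a=\langle z^4\rangle^{1/4},\qquad X=\langle|\nabla z|^2\rangle^{1/2}.$$

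We apply (3.1) to three vector fields. Those containing a factor $z$ are defined to be zero on $\{b\le\theta\}$. They are locally Lipschitz, because $b$ is smooth where it is positive. Their divergence vanishes almost everywhere on $\{b\le\theta\}$.

*Step 1: $Y=-\nabla\psi$.* Here $\operatorname{div}_\mu Y=1-b^2$, so $1-m^2\le4\varepsilon m$. Hence $m\ge1-2\varepsilon\ge6/7$. Also $\theta\le1-8\varepsilon+32\varepsilon^2$, so
$$m-\theta\ge6\varepsilon-32\varepsilon^2\ge\tfrac72\varepsilon .$$
Consequently
$$\langle zb\rangle\ge\langle b^2-\theta b\rangle\ge m(m-\theta)\ge3\varepsilon. \tag{3.2}$$

*Step 2: $Y=z\nabla b$.* On $\{b>\theta\}$, (2.1) gives $b\,Lb=|S|^2-|\nabla b|^2$. On this set, therefore,
$$\operatorname{div}_\mu Y=\Big(1-\frac zb\Big)|\nabla b|^2+\frac zb\,|S|^2 .$$
We have $0\le z/b\le1$ and $|\nabla b|\le|S|$. We also have
$$|S|^2\ge\frac{(\operatorname{tr}S)^2}n=\frac{(1+b^2)^2}n\ge\frac{4b^2}n .$$
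Thus $\operatorname{div}_\mu Y\ge\max\{|\nabla z|^2,\,4zb/n\}$ almost everywhere. By Hölder's inequality, $\langle|Y|^{4/3}\rangle^{3/4}\le aX$. So (3.1) and (3.2) give $\max\{X^2,12\varepsilon/n\}\le4\varepsilon aX$. It follows that
$$X\le4\varepsilon a,\qquad \frac{12\varepsilon}n\le16\varepsilon^2a^2. \tag{3.3}$$

*Step 3: $Y=z^3\nabla\psi/b$.* Here $|Y|=z^3$. On $\{b>\theta\}$ we have $b-1/b\ge z+\theta-1/\theta=z-16\varepsilon$. Hence
$$\operatorname{div}_\mu Y=z^3\Big(b-\frac1b\Big)+z^2\Big(3-\frac zb\Big)\nabla b\cdot\frac{\nabla\psi}b\ \ge\ z^4-16\varepsilon z^3-3z^2|\nabla z| .$$
By (3.1), Hölder's inequality and (3.3),
$$a^4\le16\varepsilon a^3+3a^2X+4\varepsilon a^3\le32\varepsilon a^3 .$$
So $a\le32\varepsilon$. Now (3.3) gives $12\varepsilon/n\le2^{14}\varepsilon^4$, that is, $\varepsilon^{-3}\le2^{14}n/12<1400n$. ∎

## 4. A one-sided Bernstein inequality

**Proposition 7.** *For every eigenfunction with $\lambda>\lambda_1$,*
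$$\int_{\{f<0\}}|\nabla f|^4\,d\mu\le\frac{729}2\,\gamma^2\int_{\{f<0\}}f^4\,d\mu .$$

*Proof.* We use a special function of two variables, in the spirit of Burkholder's method [B]. For $s\in\mathbb R$ and $g\ge0$, define
$$U(s,g)=\begin{cases}0,& g\le2s,\\[2pt] (g-2s)^6/g^2,& g>\max\{2s,-s\},\\[2pt] 729\,s^4,& g\le-s.\end{cases}$$
In the middle region put $y=1-2s/g\in(0,3)$. There $U=g^4y^6$, and
$$U_s=-12g^3y^5,\qquad U_g=2g^3y^5(3-y)\ge0,$$
$$U_{ss}=120g^2y^4,\qquad U_{sg}=-12g^2y^4(5-2y),\qquad U_{gg}=6g^2y^4\big(1+(y-2)^2\big)>0 .$$
Since $5(1+(y-2)^2)-(5-2y)^2=y^2$, we obtain
$$sU_s+gU_g=4U,\qquad g^2\Big(U_{ss}-\frac{U_{sg}^2}{U_{gg}}\Big)=\frac{24\,U}{1+(y-2)^2}. \tag{4.1}$$

The three pieces of $U$ agree to first order along the interfaces $y=0$ and $y=3$. In each region, the second derivatives of $(s,\xi)\mapsto U(s,|\xi|)$ are $O(s^2+|\xi|^2)$. So this function belongs to $C^{1,1}_{\rm loc}(\mathbb R\times\mathbb R^n)$. Put
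$$G=\gamma^{-1/2}|\nabla f|,\qquad W=U(f,G).$$
Then $\nabla W$ is locally Lipschitz, and $|\nabla W|\in L^2(\mu)$ by Lemma 5. We claim that
$$LW\ge\gamma\,(8G^4-2916f^4)\,\mathbf 1_{\{f<0\}}\quad\text{almost everywhere}. \tag{4.2}$$
We check this in each region. Recall that two $C^{1,1}_{\rm loc}$ functions have the same first and second derivatives almost everywhere on the set where they agree.

*On $\{G\le2f\}$* we have $f\ge0$ and $LW=0$ almost everywhere.

*On $\{G\le-f\}$* we have, almost everywhere,
$$LW=729\,L(f^4)=2916\gamma\,(3f^2G^2-f^4)\ge\gamma\,(8G^4-2916f^4).$$

*On the open set $\{G>\max\{2f,-f\}\}$* the function $G$ is positive and smooth. By (2.3), $S\ge0$ and $|\nabla|\nabla f||\le|D^2f|$, it satisfies $LG\ge-\gamma G$. Use $U_g\ge0$, complete the square in $\nabla G$, and apply (4.1) with $|\nabla f|^2=\gamma G^2$:
$$\begin{aligned}LW&=U_sLf+U_gLG+U_{ss}|\nabla f|^2+2U_{sg}\nabla f\cdot\nabla G+U_{gg}|\nabla G|^2\\&\ge-\gamma\,(fU_s+GU_g)+\gamma G^2\Big(U_{ss}-\frac{U_{sg}^2}{U_{gg}}\Big)\\&=\gamma W\Big(\frac{24}{1+(y-2)^2}-4\Big).\end{aligned}$$
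For $0<y<3$ the bracket is at least $24/5-4>0$. Where $f<0$ we have $1<y<3$, so the bracket is at least $8$ and $W=G^4y^6\ge G^4$. This proves (4.2).

The right side of (4.2) is bounded, so Lemma 4 gives $\int LW\,d\mu=0$. Hence $8\int_{\{f<0\}}G^4d\mu\le2916\int_{\{f<0\}}f^4d\mu$, which is the assertion. ∎

**Proof of Theorem 2.** Since $u$ may be replaced by $-u$, it suffices to treat $f_-$. Let $t>\max_{\partial\Omega}f_-$ and $w=(f_--t)_+$. By Lemma 5, $w$ is Lipschitz with compact support in $\Omega$. Moreover $f_-\le t+w$, and $|\nabla w|\le|\nabla f|\mathbf 1_{\{f<0\}}$ almost everywhere. Propositions 6 and 7 give
$$\|f_-\|_4\le t+\|w\|_4\le t+(1400n)^{1/3}\Big(\frac{729}2\Big)^{1/4}\gamma^{1/2}\,\|f_-\|_4 .$$
We have $1400^{1/3}(729/2)^{1/4}<11.2\cdot4.37<49$. Letting $t\downarrow\max_{\partial\Omega}f_-$ proves the inequality.

If $\gamma\le\delta_n$, it gives $\max_{\partial\Omega}f_\pm\ge\|f_\pm\|_4/50>0$. ∎

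## 5. The second eigenfunction

The first part of the next proof refines Sun's argument [S]. We use his test functions $\partial_if$, but we pair them with a truncation of $f$ at a nonzero level.

**Proof of Theorem 3.** Here $\gamma=\lambda_2-1$. For bounded locally Lipschitz functions with gradient in $L^2(\mu)$, set
$$Q(h,k)=\int\nabla h\cdot\nabla k\,d\mu-\gamma\int hk\,d\mu+\gamma\int h\,d\mu\int k\,d\mu .$$
This form is positive semidefinite. For compactly supported $h$, that follows from the identity $\int|\nabla(\phi h)|^2dx=\int(h^2+|\nabla h|^2)\,d\mu$ by expanding $\phi h$ in eigenfunctions. For general $h$, apply this to $\chi_jh$ and let $j\to\infty$.

Put
$$v=\int\nabla f\,d\mu\in\mathbb R^n,\qquad\kappa=2\int S(\nabla f,\nabla f)\,d\mu .$$
By (2.1), $\int\operatorname{tr}S\,d\mu=1+\int|\nabla\phi|^2dx=2$, so $\kappa$ is finite. The function $\psi+|x|^2$ has an interior maximum, so $S$ is positive definite on a nonempty open set. Since $f$ is analytic and nonconstant, $\kappa>0$.

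By Lemmas 4 and 5, we may integrate (2.3) and the second identity in (2.2). This gives
$$\sum_iQ(\partial_if,\partial_if)=\gamma|v|^2-\kappa,\qquad\gamma v=2\int S\nabla f\,d\mu .$$
The first identity shows that $v\ne0$. The second, with $|S\nabla f|^2\le(\operatorname{tr}S)\,S(\nabla f,\nabla f)$ and the Cauchy–Schwarz inequality, gives $\gamma^2|v|^2\le4\kappa$. Therefore
$$0\le\sum_iQ(\partial_if,\partial_if)\le\gamma|v|^2\Big(1-\frac\gamma4\Big). \tag{5.1}$$

Again let $t>\max_{\partial\Omega}f_-$ and $w=(f_--t)_+$, and put $a=\int w\,d\mu$. On $\{w>0\}$ we have $f=-t-w$. Testing $Lf=-\gamma f$ against $w$ gives $\int|\nabla w|^2d\mu=\gamma\int w(t+w)\,d\mu$, so
$$Q(w,w)=\gamma a(t+a).$$
Next we use (2.2), the identity $-2w\nabla f=\nabla(w^2)$, and $L\partial_i\psi=0$:
$$Q(\partial_if,w)-\gamma av_i=-2\int w\,(S\nabla f)_i\,d\mu=-\int\nabla\partial_i\psi\cdot\nabla(w^2)\,d\mu=0 .$$
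Apply the Cauchy–Schwarz inequality for $Q$, sum over $i$, and use (5.1):
$$\gamma^2a^2|v|^2\le\gamma a(t+a)\cdot\gamma|v|^2\Big(1-\frac\gamma4\Big).$$
Thus $a\le(t+a)(1-\gamma/4)$. This also holds if $a=0$, because (5.1) implies $\gamma\le4$. Since $t+a\ge\int f_-\,d\mu=\frac12\|f\|_1$, we conclude that
$$t\ge\frac\gamma4(t+a)\ge\frac\gamma8\|f\|_1 .$$
Let $t\downarrow\max_{\partial\Omega}f_-$, and apply the same argument to $-u$. As $\|f\|_1=\int|u|\phi\,dx$, this proves the bound with $\gamma/8$.

For the uniform bound there are two cases.

* If $n^{1/3}\gamma^{1/2}\le1/98$, Theorem 2 gives $\max_{\partial\Omega}f_\pm\ge\frac12\|f_\pm\|_4\ge\frac14\|f\|_1$.
* Otherwise we use the Payne–Pólya–Weinberger inequality $\gamma\le4/n$, which also follows from (6.1) below with $j=1$. It gives $98^{-6}<n^2\gamma^3\le16\gamma$, and the bound with $\gamma/8$ applies.

So the theorem holds with $c_0=98^{-6}/128$. ∎

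## 6. Counting eigenvalues, and sharpness

Let $N(t)=\#\{j:\lambda_j\le t\}$. The Cheng–Yang inequality $\lambda_{k+1}\le(1+4/n)k^{2/n}\lambda_1$ [CY] would give $N(1+\delta_n)\ge\exp(c\,n^{1/3})$ for large $n$. The sharp order needs an extra logarithm in the exponent. We obtain it from the sum rules of Harrell and Stubbe [HS] and a differential inequality for Riesz means, as in [HH]. The additional ingredient is (6.2).

**Proposition 8.** *For $0<\delta\le1/2$ we have $N(1+\delta)\ge(1/\delta)^{\,n\delta/32-1}$.*

*Proof.* We may assume $n\delta\ge32$, since $N(1+\delta)\ge1$. Let $(u_j)$ be an orthonormal eigenbasis, and write $(\cdot,\cdot)$ for the inner product of $L^2(dx)$. Put
$$c_{jk}=\sum_i(\partial_iu_j,u_k)^2=c_{kj}.$$
The weak eigenvalue equations give $(\lambda_k-\lambda_j)(x_iu_j,u_k)=-2(\partial_iu_j,u_k)$. In particular $c_{jk}=0$ if $\lambda_j=\lambda_k$. Since $(x_iu_j,\partial_iu_j)=-\frac12$, Parseval's identity yields
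$$\sum_kc_{jk}=\lambda_j,\qquad\sum_{k:\,\lambda_k\ne\lambda_j}\frac{c_{jk}}{\lambda_k-\lambda_j}=\frac n4. \tag{6.1}$$

Let $f_j=u_j/\phi$. Lemma 4, applied to $f_j\nabla f_j$, gives $\|\nabla f_j\|_2^2=\lambda_j-1$. We have $\phi\,\partial_if_j=\partial_iu_j-u_j\partial_i\psi$. So, for each $i$ and $M$, the matrix $\big((\partial_iu_j,u_k)\big)_{j,k\le M}$ is the antisymmetric part of $\big((\phi\,\partial_if_j,u_k)\big)_{j,k\le M}$. Taking the antisymmetric part does not increase the Hilbert–Schmidt norm. By Bessel's inequality,
$$2\sum_{j<k\le M}c_{jk}\le\sum_{j\le M}(\lambda_j-1). \tag{6.2}$$

Choose the integer $p\ge1$ with $2^p\le1/\delta<2^{p+1}$. For $1<t\le1+\delta$, put
$$a_j=(t-\lambda_j)_+,\qquad R(t)=\sum_ja_j^{p+1}.$$
If $\lambda_j<\lambda_k$, then $0\le a_j-a_k\le\lambda_k-\lambda_j$. Hence
$$\frac{a_j^{p+1}-a_k^{p+1}}{\lambda_k-\lambda_j}\le\sum_{l=0}^pa_j^{p-l}a_k^l\le2a_j^p+2^{p+1}a_k^p. \tag{6.3}$$
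For the last inequality, consider separately the cases $a_k\le a_j/2$ and $a_k>a_j/2$.

Multiplying (6.2) by $a_M^p-a_{M+1}^p\ge0$ and summing over $M$ gives
$$2\sum_{j<k}c_{jk}a_k^p\le\sum_j(\lambda_j-1)a_j^p. \tag{6.4}$$
Now multiply the second identity in (6.1) by $a_j^{p+1}$ and sum over $j$. Only finitely many $a_j$ are nonzero, so the sums converge absolutely. Using the symmetry of $c_{jk}$, then (6.3), (6.4) and the first identity in (6.1), we get
$$\frac n4R(t)=\sum_{\lambda_j<\lambda_k}c_{jk}\frac{a_j^{p+1}-a_k^{p+1}}{\lambda_k-\lambda_j}\le\sum_j\big(2\lambda_j+2^p(\lambda_j-1)\big)a_j^p\le4\sum_ja_j^p=\frac{4R'(t)}{p+1}.$$
Integrating $R'/R\ge n(p+1)/16$ over $[1+\delta/2,1+\delta]$ gives
$$N(1+\delta)\,\delta^{p+1}\ge R(1+\delta)\ge e^{(p+1)n\delta/32}\,R(1+\delta/2)\ge e^{(p+1)n\delta/32}\,(\delta/2)^{p+1}.$$
Therefore $N(1+\delta)\ge2^{(p+1)(n\delta/32-1)}\ge(1/\delta)^{n\delta/32-1}$. ∎

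**Proof of Theorem 1(a).** Theorem 3 covers $k=2$, and Theorem 2 covers $2\le k\le N(1+\delta_n)$.

By Proposition 8,
$$N(1+\delta_n)\ge\big(2500\,n^{2/3}\big)^{\,n^{1/3}/80000-1}.$$
For $n\ge160000^3$ this is at least $\exp(n^{1/3}\log n/240000)$. Choose $0<c\le1/240000$ so small that $\exp(c\,n^{1/3}\log n)<3$ for all smaller $n$. This settles the range $2\le k\le\exp(c\,n^{1/3}\log n)$ in every dimension.

It remains to show that $N(1+\delta_n)\ge c_n|\Omega|/r^n$. Choose $\ell>0$ and $s\in(0,1)$, depending only on $n$, such that
$$(1-s)^{-2}(1+n\pi^2/\ell^2)\le1+\delta_n .$$
We use Lieb's averaging argument [L]. Let $\eta$ be the normalized ground state of the cube $P=(0,\ell)^n$, extended by zero. The functions $v_y=\phi\,\eta(\cdot-y)\in H_0^1(\Omega\cap(P+y))$ satisfy
$$\iint v_y^2\,dx\,dy=1,\qquad\iint|\nabla v_y|^2dx\,dy=1+n\pi^2/\ell^2 .$$
So some nonempty set $E=\Omega\cap(P+y)$ has $\lambda_1(E)\le1+n\pi^2/\ell^2$.

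Let $x_1,\dots,x_M$ be a maximal family of points of $\Omega$ whose mutual distances in the maximum norm are at least $\ell/s$. By maximality, $M(2\ell/s)^n\ge|\Omega|$. The sets $(1-s)E+sx_j$ are pairwise disjoint, and they lie in $\Omega$ by convexity. Each has first eigenvalue at most $1+\delta_n$. The min–max principle gives
$$N(1+\delta_n)\ge M\ge\Big(\frac s{2\ell}\Big)^n|\Omega| .$$
Finally, the Hersch–Protter inequality $\lambda_1\ge\pi^2/(4r^2)$ for convex domains [Pr] gives $r\ge1$ in our normalization. So we may take $c_n=(s/(2\ell))^n$. ∎

**Proof of Theorem 1(b), and sharpness of Theorem 2.**

*The ball.* Let $\nu=n/2-1$, and let $j_{\alpha,i}$ be the $i$-th positive zero of the Bessel function $J_\alpha$. We use the following standard facts [DLMF, §10.21]. For $\alpha\ge0$, the zero $j_{\alpha,i}$ increases with $\alpha$, and $j_{\alpha,1}>\alpha$. Also $j_{\alpha,2}=\alpha+O(\alpha^{1/3})$ as $\alpha\to\infty$. In particular, $j_{\nu,2}\le\nu+C_1n^{1/3}$ for an absolute constant $C_1$.

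On the unit ball, $|x|^{-\nu}J_\nu(j_{\nu,2}|x|)$ is an eigenfunction whose nodal set is an interior sphere. For this eigenfunction,
$$\gamma=(j_{\nu,2}/j_{\nu,1})^2-1=O(n^{-2/3}).$$
So the order of $\delta_n$ in Theorem 2 is optimal.

The eigenvalues of the ball are the numbers $j_{\nu+l,i}^2$ with $l\ge0$ and $i\ge1$. The pair $(l,i)$ contributes multiplicity at most $n^l$. If $j_{\nu+l,i}<j_{\nu,2}$, then $i=1$ and $l\le C_1n^{1/3}$. Hence $j_{\nu,2}^2=\lambda_k$ for some $k$ with
$$2\le k\le1+\sum_{0\le l\le C_1n^{1/3}}n^l\le n^{C_1n^{1/3}+1}\le\exp(C\,n^{1/3}\log n).$$

*Rectangles.* Let $m\ge3$ be odd, let $T=\sqrt{(m^2-1)/8}\ge1$, and let $\Omega=(0,\pi T)\times(0,\pi)$. With $\vartheta=x/T$, the function
$$u=\sin\vartheta\,\sin3y+\frac3m\,\sin m\vartheta\,\sin y$$
is an eigenfunction with eigenvalue $T^{-2}+9=m^2T^{-2}+1\le10$. Up to a positive factor,
$$f=\frac{\sin3y}{\sin y}+3q(\vartheta),\qquad q(\vartheta)=\frac{\sin m\vartheta}{m\sin\vartheta}.$$
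We have $q(0)=q(\pi)=1$. Also $q\ge-\frac12$, because $q$ can be negative only on $[\pi/m,\pi-\pi/m]$, where $m\sin\vartheta\ge2$. Therefore $f\ge3-\frac32$ on the horizontal sides, and $f\ge-1+3$ on the vertical sides. So $f>0$ on $\partial\Omega$, and Payne's property fails.

This rectangle has at most $9T$ eigenvalues not exceeding $10$, and $|\Omega|/r^2=4T$. Letting $m\to\infty$ completes the proof. ∎
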